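\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\Dqc}{\mathrm{D_{qc}}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\sS}{\mathsf S}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
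\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\ch}{ch}

\title[Stability conditions from the Beilinson heart]{Stability conditions on projective families\\ from the Beilinson heart}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li, Liu, Liu, Macr\`i, Perry, Stellari, and Zhao proved that a polarized flat projective family carries a distinguished connected component of relative stability conditions, containing geometric ones. We give a short proof. In place of powers of an elliptic curve and descent along finite quotients, it uses one operation on projective space: adding to a central charge a rotated copy of its twist by $\cO(-1)$. Iterating this operation deforms a quiver stability condition to large volume, directly over the base.
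\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Bridgeland stability conditions are now known to exist on every projective scheme over a field. Li \cite{Li26} constructed them on smooth complex projective varieties, and the paper \cite{LLL} extended the construction to families and obtained proper moduli spaces. Both proofs, like the variant due to Cheng \cite{Cheng}, begin on a power of an elliptic curve and transport a stability condition from there to projective space. We show here that the required stability conditions can be built on projective space itself, from Beilinson's exceptional collection and the deformation theorem.

\subsection{Main result}

Throughout, $S$ is a noetherian Nagata scheme of finite Krull dimension, quasi-projective over a noetherian affine scheme. Let $X\to S$ be flat and projective, and let $H$ be the relative numerical class of a relatively ample line bundle $L$. An object $F$ on a fiber has a Hilbert polynomial
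\[
v_H(F)(x)=\chi(F\otimes L^{\otimes x})\in\QQ[x],
\]
which depends on $L$ only through $H$ by Riemann--Roch \cite[\S18.3]{Fulton}. This defines a homomorphism $v_H$ on the relative numerical K-group $\mathrm K_{\mathrm{num}}(X/S)$; its image $\Lambda_H$ is free of finite rank.

By an \emph{$H$-embedding} we mean a closed immersion $\iota\colon X\hookrightarrow\PP^n_S$, $n\ge1$, such that $\iota^*\cO(1)$ has class $mH$ for some $m\in\ZZ_{>0}$. These exist because $S$ has an ample line bundle. Stability conditions over $S$, in the sense of \cite{families}, are recalled in Section~\ref{subsec:definitions}.

\begin{theorem}\label{thm:main}
Let $X\to S$ and $H$ be as above.
\begin{enumerate}[{\rm(1)}]
\item Let $\iota\colon X\hookrightarrow\PP^n_S$ be an $H$-embedding, and let $h$ be the hyperplane class. There is $a_0>0$, depending only on $n$ and the Hilbert polynomials of the fibers $X_s\subset\PP^n_s$, with the following property. For $(a,b)\in\RR_{>a_0}\times\RR$, there is a unique stability condition $\widetilde\sigma^{a,b}=(Z,\cP)$ on $\Db(X)$ over $S$ with respect to $(\Lambda_H,v_H)$ such that
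\[
Z(F)=-\int_{\PP^n}e^{-(b+ia)h}\ch(\iota_*F)
\]
and such that, on every geometric fiber, the skyscraper sheaves are stable of phase $1$ and $\cP(\phi)\otimes\iota^*\cO(1)\subset\cP[\phi,\phi+1]$ for all $\phi$. It depends continuously on $(a,b)$.
\item The stability conditions $\widetilde\sigma^{a,b}$, for all $H$-embeddings $\iota$, lie in a single connected component
\[
\varnothing\ne\Stab^\dagger_H(\Db(X)/S)\subset\Stab_{(\Lambda_H,v_H)}(\Db(X)/S).
\]
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.1]{LLL}, including the explicit two-parameter family and the independence of the embedding. By \cite[Theorem 21.24]{families}, for any stability condition in this component the semistable objects of fixed class and phase form an algebraic stack of finite type over $S$, with a proper good moduli space in characteristic $0$.

\subsection{Outline of the proof of the main theorem}

Say that a stability condition on $\PP^n$ has \emph{width at most $\delta$} if tensoring by $\cO(-1)$ lowers phases by at most $\delta$. As Li observed, a stability condition of small enough width restricts to $X$. The difficulty is to make the width small.

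The heart generated by the objects $\cO(-j)[j]$, $0\le j\le n$, carries a stability condition over $S$ of width slightly less than $1$ (Lemma~\ref{lem:start}). Given any stability condition of width at most $1-\eps$, we deform its central charge $Z$ to
\begin{equation}\label{eq:step}
W(E)=e^{i\pi\eps}Z(E)-Z(E(-1)).
\end{equation}
The main point, Proposition~\ref{prop:step}, is that this deformation exists and again has width at most $1-\eps$. It can therefore be repeated. To first order in $h$, the factor $e^{i\pi\eps}-e^{-h}$ is nearly proportional to $1-ih/(\pi\eps)$, so for small $\eps$ each step raises the volume by about $1/(\pi\eps)$.

On semistable objects, each new central charge bounds all the previous ones. These span the dual of the Grothendieck group, so we obtain a support property that is uniform in the volume $a$. This forces the width to be $O(1/a)$ (Theorem~\ref{thm:Pn}).

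\subsection{Relation to earlier work}

The proof in \cite{LLL} uses Liu's construction on products \cite{Liu}, together with the results of \cite{FLZ,LMPSZ} on powers $E^n$ of an elliptic curve. It descends along $E^n\to(\PP^1)^n\to\PP^n$ by filtering the structure sheaves of fiber products. To obtain moduli spaces, it computes phases of line bundles on $E^n$, descends boundedness along a finite flat map, and proves openness of stability with Quot spaces. Cheng \cite{Cheng}, working over $\CC$, simplifies the descent but keeps the input from $E^n$. None of these steps occurs below. From the theory of stability conditions we quote only the foundations in Section~\ref{subsec:definitions}, which \cite{LLL} also uses.

Several ideas are borrowed, although we prove what we need. The order relation on slicings and the strategy of restricting from $\PP^n$ are due to Li \cite{Li25,Li26}, and the restriction criterion to Polishchuk \cite{Pol}. Proposition~\ref{prop:unique} is a form of \cite[Corollary 6.13]{Li25} and \cite[Lemma 3.28]{LLL}. Checking the relative axioms at a quiver stability condition and then deforming is taken from \cite[\S10.1]{LLL}, and absorbing Todd classes by a rescaled support property from \cite[\S6.2]{LLL}. A width bound of order $1/a$, with an explicit constant, was derived from $E^n$ by Cheng and Feyzbakhsh \cite{CF}. Finally, \eqref{eq:step} was suggested by Li's dictionary between central charges and interlacing polynomials \cite{Li25}, and by the fact that $p(x)\mapsto p(x)-\lambda p(x-1)$, $\lambda\ge0$, preserves real-rooted polynomials whose roots are at least $1$ apart \cite{BKS}.

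The new ingredient is the construction in Section~\ref{sec:Pn}. We do not treat the complementary results of \cite{LLL}, or its stability conditions on $\PP^n$ for small $a$.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} recalls the definitions and puts the deformation theorem in the form we use. Section~\ref{sec:pullback} treats restriction to subschemes, and Section~\ref{sec:Pn} projective space. Theorem~\ref{thm:main} is proved in Section~\ref{sec:families}.

\subsection{Conventions}

Functors between derived categories are derived. A complex number \emph{has phase in} $I\subset\RR$ if it lies in $\RR_{>0}e^{i\pi\phi}$ for some $\phi\in I$. When $I$ is an interval of length less than $1$, or a half-open interval of length $1$, such numbers are closed under addition. We abbreviate Harder--Narasimhan to HN.

\section{Stability conditions and deformations}\label{sec:prelim}

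In this section we collect the foundational results that we quote. We then show that a central charge can be deformed as long as the ratio of the new charge to the old one stays inside a half-plane.

\subsection{Basic definitions}\label{subsec:definitions}

We use slicings and pre-stability conditions $(Z,\cP)$ as in \cite{Bri07,Bayer}. For us the class map $v$ is always a Hilbert polynomial, with values in a lattice $\Lambda\subset\QQ[x]$, and we write $Z(E)$ for $Z(v(E))$. The \emph{support property} with respect to a quadratic form $Q$ on $\Lambda_\RR$ means that $Q$ is negative definite on $\ker Z$ and nonnegative on the classes of semistable objects. Such a $Q$ exists if and only if $\|v(E)\|\le|Z(E)|$ for some Euclidean norm and all semistable $E$. In that case $(Z,\cP)$ is a \emph{stability condition}, and each $\cP(\phi)$ is abelian of finite length.

\begin{theorem}[{\cite[Theorem 5.3, Proposition 5.9, Theorem 12.17]{families}}]\label{thm:basechange}
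Let $(Z,\cP)$ be a stability condition on a projective scheme over a field $k$, and let $\ell/k$ be a field extension. There is a stability condition $(Z,\cP_\ell)$ on the base change with
\[
\cP_\ell(\le\phi)=\{F\mid\Hom(E_\ell,F)=0\text{ for all }E\in\cP(>\phi)\}.
\]
Moreover, $E\in\cP(\phi)$ if and only if $E_\ell\in\cP_\ell(\phi)$.
\end{theorem}

Thus stability conditions $\sigma_s=(Z,\cP_s)$ on the fibers of a flat projective morphism $X\to S$ give stability conditions $\sigma_t=(Z,\cP_t)$ for all field-valued points $t$ of $S$. An object is \emph{geometrically stable} if it is stable over the algebraic closure of its field of definition.

\begin{definition}[{\cite[Definition 21.15]{families}}]\label{def:relative}
The collection $\sigma=(\sigma_s)_{s\in S}$ is a \emph{stability condition over $S$} if it has the following properties.
\begin{enumerate}[{\rm(i)}]
\item\label{ax:support} One quadratic form gives the support property for all $\sigma_s$.
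\item\label{ax:open} For $T\to S$ and a $T$-perfect complex $F$ on $X_T$, the set of $t\in T$ with $F_t$ geometrically stable is open. It suffices to consider $T$ of finite type over $S$ \cite[Lemma 20.3]{families}.
\item\label{ax:HN} Let $C$ be a Dedekind scheme essentially of finite type over $S$, with function field $K$. Then $\sigma$ is induced by an HN structure over $C$. By \cite[Definition 13.3, Lemma 13.11]{families}, this is a slicing $\cP_C$ of $\Db(X_C)$ such that:
\begin{enumerate}[{\rm(a)}]
\item for each open $U\subset C$, restriction maps $\cP_C(\phi)$ into $\cP_U(\phi)$ for some slicing $\cP_U$ of $\Db(X_U)$;
\item restriction to $X_K$ maps $\cP_C(\phi)$ into $\cP_K(\phi)$, and pushforward from a closed fiber $X_p$ maps $\cP_p(\phi)$ into $\cP_C(\phi)$;
\item if $0\ne F\in\cP_C(\phi)$ and $F_K=0$, then $Z_{\mathrm{tor}}(F)$ has phase $\phi$, where $Z_{\mathrm{tor}}$ is the additive extension of $Z$ from the closed fibers.
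\end{enumerate}
\item\label{ax:bounded} The geometrically stable objects of given class and phase are bounded: some family of such objects, over a scheme of finite type over $S$, contains all of them on all geometric fibers.
\end{enumerate}
It is \emph{geometric} if the skyscraper sheaves on all geometric fibers are stable of one phase.
\end{definition}

We write $\sigma=(Z,\cP)$, and call an object \emph{$\sigma$-semistable} if it is semistable for some $\sigma_s$. The space $\Stab_{(\Lambda,v)}(\Db(X)/S)$ has the coarsest topology making all maps $\sigma\mapsto\sigma_s$ continuous. It is preserved by rescaling $Z$, and by the \emph{rotations} $(Z,\cP)\mapsto(e^{i\pi\theta}Z,\cP(\,\cdot-\theta))$.

\begin{theorem}\label{thm:quoted}
Let $\sigma=(Z,\cP)$ be a stability condition over $S$.
\begin{enumerate}[{\rm(1)}]
\item\label{it:deform} {\rm(\cite[Theorem 22.2]{families}, \cite[Theorem 1.2]{Bayer})} Suppose $\sigma$ has the support property with respect to $Q$. Then a path of central charges starting at $Z$, on whose kernels $Q$ is negative definite, lifts uniquely to a path of stability conditions over $S$ starting at $\sigma$. All of them have the support property with respect to $Q$.
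\item\label{it:constructible} {\rm(\cite[Lemma 20.9]{families})} If $T$ is of finite type over $S$ and $F$ is $T$-perfect, then the largest and smallest HN phases $\phi^\pm(F_t)$ are constructible functions of $t\in T$. Here $\phi^\pm(0)=\mp\infty$.
\end{enumerate}
\end{theorem}

\subsection{Comparing slicings}

For slicings $\cP,\cQ$ and $\beta\in\RR$, we write $\phi_\cQ\ge\phi_\cP+\beta$ if
\[
\Hom(\cP(\phi),\cQ(\psi))=0\quad\text{whenever }\psi<\phi+\beta.
\]
This is equivalent to $\cP(\phi)\subset\cQ(\ge\phi+\beta)$ for all $\phi$, and also to $\cQ(\psi)\subset\cP(\le\psi-\beta)$ for all $\psi$. Hence it is equivalent to $\phi^\pm_\cQ(E)\ge\phi^\pm_\cP(E)+\beta$ for all $E\neq0$, and such inequalities can be added and rearranged in the usual way. The distance between $\cP$ and $\cQ$ is the least $d$ with $|\phi_\cQ-\phi_\cP|\le d$. Over $S$, inequalities are understood on every fiber. They persist under field extension, by the formula in Theorem~\ref{thm:basechange}.

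The next two lemmas are variations on \cite[Lemma 6.4]{Bri07}.

\begin{lemma}\label{lem:test}
Suppose $|\phi_\cQ-\phi_\cP|\le1$. If $\phi_\cQ\ge\phi_\cP$ fails, then for some $\phi$ there is a nonzero object $B\in\cP[\phi,\phi+1)\cap\cQ[\phi-1,\phi)$.
\end{lemma}

\begin{proof}
There is a triangle $A'\to A\to B$ with $A\in\cP(\phi)$, $A'\in\cQ(\ge\phi)$, and $0\ne B\in\cQ(<\phi)$. Since $A'[1]\in\cP(\ge\phi)$, we have $B\in\cP(\ge\phi)$. The other two bounds follow from the hypothesis.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $(Z,\cP)$ and $(W,\cQ)$ be pre-stability conditions with $\alpha\le\phi_\cQ-\phi_\cP\le\alpha+1$. If $W/Z$ has phase in $[\beta,\gamma]\subset[\alpha,\alpha+1]$ on all $\cP$-semistable objects, then $\beta\le\phi_\cQ-\phi_\cP\le\gamma$.
\end{lemma}

\begin{proof}
After rotating $(W,\cQ)$, we may assume $\beta=0$, so $-1\le\alpha\le0$. If the lower bound fails, take $B$ as in Lemma~\ref{lem:test}. Its HN factors for $\cP$ have phases in $[\phi,\phi-\alpha)$. As $\gamma-\alpha\le1$, their images under $W$ have phase in $[\phi,\phi+1)$, and so does $W(B)$. This contradicts $0\neq B\in\cQ[\phi-1,\phi)$. The upper bound follows by passing to the opposite category.
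\end{proof}

\subsection{Deforming inside a half-plane}

\begin{proposition}\label{prop:deform}
Let $\sigma=(Z,\cP)$ be a stability condition over $S$, and $W\colon\Lambda\to\CC$ a homomorphism. Let $c>0$ and $[\beta,\gamma]\subset[\alpha,\alpha+1]$. Assume that on $\sigma$-semistable objects, $W/Z$ has phase in $[\beta,\gamma]$ and $\Im(e^{-i\pi\alpha}W/Z)\ge c$. Then there is a stability condition $\tau=(W,\cQ)$ over $S$ such that:
\begin{enumerate}[{\rm(1)}]
\item $\beta\le\phi_\cQ-\phi_\cP\le\gamma$;
\item if a homomorphism $Y\colon\Lambda\to\CC$ satisfies $|Y|\le|Z|$ on $\sigma$-semistable objects, then $c|Y|\le|W|$ on $\tau$-semistable objects.
\end{enumerate}
\end{proposition}

\begin{proof}
Rotating and rescaling $\sigma$, we may assume $\alpha=-\frac12$ and $c=1$, so that $\Re(W/Z)\ge1$ on $\sigma$-semistable objects. Choose a Euclidean norm with $\|\cdot\|\le|Z|$ on their classes. For $Y$ as in (2) and $0<\lambda\le1$, set
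\[
Q=\Re(W\overline Z)-(1-\lambda)|Y|^2-\lambda\|\cdot\|^2.
\]
This form is nonnegative on $\sigma$-semistable objects. It is negative definite on the kernel of $Z_u=(1-u)Z+uW$ for $0\le u\le1$, because $\Re(W\overline Z)\le0$ there. By Theorem~\ref{thm:quoted}\ref{it:deform}, the path $Z_u$ lifts to a path $(Z_u,\cP_u)$ from $\sigma$ to some $\tau$. The lift is unique, so it does not depend on $Y$ or $\lambda$.

We have $Q\ge0$ on $\tau$-semistable objects. Letting $\lambda\to0$ gives $|Y|^2\le|W||Z|$ on them. The case $Y=Z$ shows $|Z|\le|W|$, and (2) follows.

The ratios $W/Z$ on $\sigma$-semistable objects are bounded and have real part at least $1$. So there is $\theta<\frac12$ such that all ratios $Z_u/Z$ have phase in $[-\theta,\theta]$. By Lemma~\ref{lem:compare}, on each fiber the distance from $\cP$ to $\cP_u$ never lies in $(\theta,\frac12]$. By continuity it is at most $\theta$ for all $u$. Another application of Lemma~\ref{lem:compare} gives (1).
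\end{proof}

\section{Pullback of stability conditions}\label{sec:pullback}

In this section we restrict stability conditions along a closed immersion $\iota\colon X\hookrightarrow\PP^n_T$ with ideal sheaf $\cI$. For a slicing $\cP$ of $\Db(\PP^n_T)$, put
\[
\iota^\sharp\cP(\phi)=\{F\in\Db(X)\mid\iota_*F\in\cP(\phi)\}.
\]
For $T$ regular, we consider the condition
\begin{equation}\label{eq:star}
\cI[1]\otimes\cP(\phi)\subset\cP(>\phi)\quad\text{for all }\phi\in\RR.
\end{equation}
By the triangle $A\to\iota_*\iota^*A\to\cI[1]\otimes A$, it implies $\iota_*\iota^*\cP(\phi)\subset\cP(\ge\phi)$. The strict inequality in \eqref{eq:star} will ensure that $\iota_*$ preserves stable objects, which makes the relative axioms easy to check.

\subsection{Slicings and stable objects}

\begin{lemma}[{Polishchuk \cite[\S2]{Pol}}]\label{lem:Pol}
If $T$ is regular and noetherian and \eqref{eq:star} holds, then $\iota^\sharp\cP$ is a slicing of $\Db(X)$.
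\end{lemma}

\begin{proof}
Fix $\phi$. Let $\mathcal U\subset\Dqc(X)$ and $\mathcal V\subset\Dqc(\PP^n_T)$ be the closures of $\iota^*\cP(\ge\phi)$ and $\cP(\ge\phi)$ under coproducts and extensions, so that $\iota_*\mathcal U\subset\mathcal V$. The objects of $\iota^*\cP(\ge\phi)$ are perfect, hence compact. By \cite[Theorem A.1]{AJS}, the closure of a set of compact objects stable under $[1]$ is the aisle of a t-structure. Thus any $F\in\Db(X)$ lies in a triangle $F'\to F\to F''$ with $F'\in\mathcal U$ and $F''\in\mathcal U^\perp$.

We have $\iota_*F'\in\mathcal V$, and $\iota_*F''\in\mathcal V^\perp$ by adjunction. The decomposition of $\iota_*F$ into its parts in $\cP(\ge\phi)$ and $\cP(<\phi)$ has the same two properties, so it is isomorphic to $\iota_*F'\to\iota_*F\to\iota_*F''$. In particular $F',F''\in\Db(X)$. Repeating this at the HN phases of $\iota_*F$ gives an HN filtration of $F$. Finally, if $\iota_*F\in\cP(\ge\phi)$ then $F''=0$ and $F\in\mathcal U$, while if $\iota_*F\in\cP(<\phi)$ then $F\in\mathcal U^\perp$. This gives the Hom-vanishing.
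\end{proof}

Over a field, if $\sigma=(Z,\cP)$ is a stability condition satisfying \eqref{eq:star}, then so is $\iota^\sharp\sigma=(Z\circ\iota_*,\iota^\sharp\cP)$, with the same quadratic form.

\begin{lemma}\label{lem:stable}
In this situation, let $0\ne F\in\iota^\sharp\cP(\phi)$.
\begin{enumerate}[{\rm(1)}]
\item $F$ is the HN factor of smallest phase of $\iota^*\iota_*F$.
\item $F$ is stable if and only if $\iota_*F$ is stable.
\end{enumerate}
\end{lemma}

\begin{proof}
Complete the counit to a triangle $G\to\iota^*\iota_*F\to F$. After applying $\iota_*$ it is split by the unit. Hence $\iota_*G\cong\cI[1]\otimes\iota_*F\in\cP(>\phi)$, which proves (1).

If $\iota_*F$ is stable then clearly so is $F$. Conversely, let $F$ be stable and let $0\ne A\subset\iota_*F$ be a subobject in $\cP(\phi)$. There is a triangle $G\to\iota^*A\to A'$ with $G\in\iota^\sharp\cP(>\phi)$ and $A'\in\iota^\sharp\cP(\phi)$. The nonzero map $\iota^*A\to F$ factors through a map $A'\to F$, which is an epimorphism as $F$ is simple. The composition $A\to\iota_*\iota^*A\to\iota_*A'$ is also an epimorphism, because its cone is an extension of $\cI[1]\otimes A$ and $\iota_*G[1]$, and so lies in $\cP(>\phi)$. Therefore $|Z(\iota_*F)|\le|Z(A)|$, and $A=\iota_*F$.
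\end{proof}

\subsection{Pullback in families}

\begin{proposition}\label{prop:pullback}
Let $\iota\colon X\hookrightarrow\PP^n_S$ be a closed immersion with $X$ flat over $S$. Let $\sigma$ be a stability condition on $\Db(\PP^n_S)$ over $S$ such that $\sigma_t$ satisfies \eqref{eq:star} for every field-valued point $t$. Then $\iota^\sharp\sigma=(\iota^\sharp\sigma_s)_{s\in S}$ is a stability condition on $\Db(X)$ over $S$, and $(\iota^\sharp\sigma)_t=\iota^\sharp(\sigma_t)$ for all $t$.
\end{proposition}

\begin{proof}
\emph{Field extensions.} Let $\cP=\cP_s$, and let $\ell$ be an extension of $\kappa(s)$. We use Theorem~\ref{thm:basechange}. Suppose $F\in(\iota^\sharp\cP)_\ell(\le\phi)$. For $A\in\cP(>\phi)$ we have $\iota^*A\in\iota^\sharp\cP(>\phi)$, so $\Hom(A_\ell,\iota_*F)=0$. Thus $F\in\iota^\sharp(\cP_\ell)(\le\phi)$. The converse holds because base change maps $\iota^\sharp\cP(>\phi)$ into $\iota^\sharp(\cP_\ell)(>\phi)$. So the two slicings agree.

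\emph{Support and openness.} Property \ref{ax:support} is inherited from $\sigma$. So is \ref{ax:open}, by Lemma~\ref{lem:stable}(2): since $X$ is flat, $\iota_*$ preserves $T$-perfect complexes and commutes with passing to fibers.

\emph{HN structures.} Let $\cP_C$ be the HN structure of $\sigma$ over $C$. We claim that
\begin{equation}\label{eq:min}
\phi^-(E)=\min_{p\in C\text{ closed}}\phi^-(E_p)\qquad\text{for }0\ne E\in\Db(\PP^n_C).
\end{equation}
First let $B\in\cP_C(\psi)$. Over a neighborhood $U$ of $p$, the pushforward of $B_p$ is the cone of an endomorphism of $B_U$, so it lies in $\cP_U[\psi,\psi+1]$. Hence $B_p\in\cP_p[\psi,\psi+1]$. Moreover $Z(B_p)=Z(B_K)\in\RR_{\ge0}e^{i\pi\psi}$, so $\phi^-(B_p)=\psi$ whenever $B_p\ne0$. Applying this to the HN factors of $E$ gives $\phi^-(E_p)\ge\phi^-(E)$, with equality at any $p$ where the last factor has nonzero fiber. This proves \eqref{eq:min}.

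As $\cI$ is flat over $S$, formula \eqref{eq:min} shows that $\cP_C$ satisfies \eqref{eq:star}. So does each $\cP_U$, since every object of $\cP_U(\phi)$ extends to an object of $\cP_C(\phi)$: take the HN factor of phase $\phi$ of any extension. By Lemma~\ref{lem:Pol}, $\iota^\sharp\cP_C$ and the $\iota^\sharp\cP_U$ are slicings. Properties (a)--(c) in \ref{ax:HN} follow by applying $\iota_*$.

\emph{Boundedness.} Fix a class and a phase $\phi$, and let $\cE$ be a family on $\PP^n_T$ as in \ref{ax:bounded} for $\sigma$. After stratifying $T$, we may assume that there is a triangle of $T$-perfect complexes
\[
\cK\to\iota^*\cE\to\cF\qquad\text{with }\cK_t\in\iota^\sharp\cP_t(>\phi),\quad\cF_t\in\iota^\sharp\cP_t(\phi)\quad\text{for all }t.
\]
Indeed, by noetherian induction it suffices to find it over a dense open subset of an integral $T$. It exists at the generic point and spreads out. After shrinking $T$, its terms are $T$-perfect by generic flatness, and they have the required phases by Theorem~\ref{thm:quoted}\ref{it:constructible} applied to $\iota_*\cK$ and $\iota_*\cF$.

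If $F$ is stable of the given class and phase on a geometric fiber, then Lemma~\ref{lem:stable} gives first $\iota_*F\cong\cE_t$ for some $t$, and then $F\cong\cF_t$. So the required family is the restriction of $\cF$ to the open set where it is geometrically stable of the given class.
\end{proof}

\section{Stability conditions on projective space}\label{sec:Pn}

In this section we construct stability conditions of arbitrarily small width on $\PP^n_S$ over $S$. We use the Hilbert polynomial $v(E)(x)=\chi(E(x))$, which identifies the Grothendieck group of each fiber with the lattice $\Lambda$ of integer-valued polynomials of degree at most $n$. We write
\[
\Theta E=E(-1)[1],\qquad\sS_j=\Theta^j\cO=\cO(-j)[j]\quad(0\le j\le n).
\]

\subsection{The Beilinson heart}

For $p\colon\PP^n_T\to T$, put $V_j(E)=p_*(E\otimes\Omega^j(j))$. By Bott's formula, $V_j(\sS_k)$ is $\cO_T$ if $j=k$ and zero otherwise. For $T$ regular and noetherian, there is a semiorthogonal decomposition \cite{Beilinson,Orlov}
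\[
\Db(\PP^n_T)=\langle\Db(T)\otimes\sS_n,\dots,\Db(T)\otimes\sS_0\rangle,
\]
in which the components of $E$ are the $V_j(E)$. The hearts $\Coh(T)\otimes\sS_j$ have no $\Hom^{\le0}$ between them for distinct $j$. Under this condition they glue \cite[Lemma 2.1]{CP}: the category
\[
\cA_T=\{E\mid V_j(E)\in\Coh(T)\text{ for all }j\}
\]
is the heart of a bounded t-structure. Over a field we write $\cA$; it has finite length, with simple objects $\sS_0,\dots,\sS_n$. Koszul complexes show that
\begin{equation}\label{eq:Koszul}
\cO(1),\quad\cO(-n-1)[n],\quad\cO_y,\quad\cI_y(1)\quad\text{lie in }\cA,
\end{equation}
where $y$ is any rational point and $\cI_y$ its ideal sheaf.

\begin{lemma}\label{lem:trivial}
There is a stability condition $\sigma_\cA=(Z,\cP)$ over $S$ with $Z(\sS_j)=1$ for all $j$, and with $\cP(0)=\cA$ on every fiber.
\end{lemma}

\begin{proof}
On a fiber, $Z$ is the length function on $\cA$, and HN filtrations are the filtrations by cohomology objects. This description is preserved by field extension. Semistable classes have coordinates of one sign in the basis $v(\sS_j)$, which gives \ref{ax:support}. The stable objects are the shifts of the $\sS_j$, which gives \ref{ax:bounded}. In a family, $F_t$ is geometrically stable exactly when the perfect complex $\bigoplus_jV_j(F)$ has total cohomology of dimension $1$ at $t$. This dimension is upper semicontinuous with locally constant parity, which gives \ref{ax:open}. For \ref{ax:HN}, take $\cP_U(0)=\cA_U$ for every open $U\subset C$. Then (a) and (b) hold because the $V_j$ commute with the functors involved. For (c), note that $Z_{\mathrm{tor}}(F)=\sum_j\operatorname{length}V_j(F)$ for torsion $F\in\cA_C$.
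\end{proof}

\subsection{Width}

\begin{definition}
A stability condition $(Z,\cP)$ on $\PP^n_S$ over $S$ has \emph{width at most $\delta$} if, on every fiber, $\cP(\phi)\otimes\cO(-1)\subset\cP(\ge\phi-\delta)$ for all $\phi$.
\end{definition}

Equivalently, $\phi_{\Theta^{-1}\cP}\ge\phi_\cP+1-\delta$. In particular the condition persists under field extension.

\begin{lemma}\label{lem:width}
Let $(Z,\cP)$ have width at most $\delta\le1$. Over every field-valued point of $S$:
\begin{enumerate}[{\rm(1)}]
\item if $m\ge0$ and $G(m)\in\cA$, then $G\otimes\cP(\phi)\subset\cP(\ge\phi-m\delta)$;
\item $\cP(\phi)\otimes\cO(1)\subset\cP[\phi,\phi+\delta]$ and $\Theta\cP(\phi)\subset\cP[\phi+1-\delta,\phi+1]$;
\item if $\delta<1$, then $\cO_y$ is stable for every rational point $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functor $\Theta$ preserves $\cP(\ge\phi)$. Hence so does tensoring with any $\sS_j$, and therefore with any object of $\cA$. This gives (1). Taking $G=\cO(1)$, we get $\cP(\phi)\otimes\cO(1)\subset\cP(\ge\phi)$. Together with the hypothesis, this says $1-\delta\le\phi_{\Theta^{-1}\cP}-\phi_\cP\le1$, which is (2).

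For (3), part (1) and \eqref{eq:Koszul} show that \eqref{eq:star} holds for the inclusion of $y$. The resulting stability condition on $\Db(y)$ has a stable object. It is indecomposable, hence a shift of $\cO_y$. Now apply Lemma~\ref{lem:stable}(2).
\end{proof}

\begin{lemma}\label{lem:start}
Let $\eps_0=1/(n+2)$. There is a stability condition $\sigma_0=(Z_0,\cP_0)$ over $S$ with heart $\cA$ and width at most $1-\eps_0$.
\end{lemma}

\begin{proof}
Set $Z_0(\sS_j)=e^{i\pi(j+1)\eps_0}$. Proposition~\ref{prop:deform}, applied to $\sigma_\cA$ with $\alpha=0$ and $c=\sin\pi\eps_0$, gives $\sigma_0$ with $\cA\subset\cP_0[\eps_0,1-\eps_0]$. In particular $\cP_0(0,1]=\cA$.

Let $\cA'$ and $\cA''$ be the Serre subcategories of $\cA$ generated by $\sS_0,\dots,\sS_{n-1}$ and by $\sS_1,\dots,\sS_n$. Then $\Theta\colon\cA'\to\cA''$ is an equivalence that multiplies $Z_0$ by $e^{i\pi\eps_0}$. So it matches the semistable objects of the two subcategories and raises phases by $\eps_0$.

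Let $E\in\cA$ be semistable of phase $\phi$. By \eqref{eq:Koszul} we have $\Theta\sS_n\in\cA[1]$, so $\Theta E$ is an iterated extension of objects of $\cA''$ and $\cA[1]$. Hence $\Theta E\in\cP_0(>0)$ and $H^0_\cA(\Theta E)\in\cA''$. Let $B$ be the last HN factor of $\Theta E$, of phase $\psi$; we must show $\psi\ge\phi+\eps_0$. This is clear if $\psi>1$. Otherwise $B$ is a quotient of $H^0_\cA(\Theta E)$, so it lies in $\cA''$. Then $\Theta^{-1}B$ is semistable of phase $\psi-\eps_0$ and receives a nonzero map from $E$.
\end{proof}

\subsection{Adding a twist to the central charge}

The following result is the core of the proof.

\begin{proposition}\label{prop:step}
Let $0<\eps<1$, and let $\sigma=(Z,\cP)$ be a stability condition over $S$ of width at most $1-\eps$. Then there is a stability condition $\tau=(W,\cQ)$ over $S$, again of width at most $1-\eps$, with
\[
W=e^{i\pi\eps}Z+Z\circ\Theta.
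\]
If a homomorphism $Y$ satisfies $|Y|\le|Z|$ on $\sigma$-semistable objects, then $\sin(\pi\eps)|Y|\le|W|$ on $\tau$-semistable objects.
\end{proposition}

\begin{proof}
The slicing $\cR=\Theta^{-1}\cP$ has central charge $Z\circ\Theta$, and Lemma~\ref{lem:width}(2) gives
\[
\eps\le\phi_\cR-\phi_\cP\le1.
\]
So for $\sigma$-semistable $E$, the ratio $Z(\Theta E)/Z(E)$ has phase in $[\eps,1]$. Thus $W(E)/Z(E)$ has phase in $[\eps,1]$ and imaginary part at least $\sin\pi\eps$. Proposition~\ref{prop:deform}, with $\alpha=0$, provides $\tau$, the statement about $Y$, and the bounds
\[
\eps\le\phi_\cQ-\phi_\cP\le1.
\]

We claim that $\phi_\cR\ge\phi_\cQ$. If not, Lemma~\ref{lem:test} gives $0\ne B\in\cQ[\phi,\phi+1)\cap\cR[\phi-1,\phi)$. The displayed bounds imply $B\in\cP[\phi-1,\phi-\eps)$. Then both $e^{i\pi\eps}Z(B)$ and $Z(\Theta B)$ have phase in $[\phi-1,\phi)$, whereas their sum $W(B)$ has phase in $[\phi,\phi+1)$. This is impossible, so the claim holds. It follows that
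\[
\Theta\cQ(\phi)\subset\Theta\cR(\ge\phi)=\cP(\ge\phi)\subset\cQ(\ge\phi+\eps),
\]
which is the bound on the width.
\end{proof}

\subsection{Large volume}

We regard central charges as linear forms on the space $\Lambda_\CC$ of complex polynomials of degree at most $n$. Let $\partial=d/dx$ and $(M_aP)(x)=P(ax)$. Then $\Theta$ acts as $-e^{-\partial}$, and $M_a\partial M_a^{-1}=\partial/a$. We use the norm
\[
\|P\|=\max_{0\le j\le n}|P(-ij/n)|
\]
on $\Lambda_\CC$, and the dual norm on linear forms. Put $Y_\infty(P)=-P(-i)$, and let $\Delta$ be the convex set of linear forms $Y$ with $Y(1)=-1$ and $\|Y-Y_\infty\|\le\frac15$.

\begin{theorem}\label{thm:Pn}
There are constants $a_n>c_n>0$, depending only on $n$, with the following property. For $a>a_n$ and $Y\in\Delta$, there is a stability condition $\sigma^{a,Y}$ on $\Db(\PP^n_S)$ over $S$ with central charge $Y\circ M_a$ and width at most $c_n/a$, for which all skyscraper sheaves on geometric fibers are stable of phase $1$.
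\end{theorem}

\begin{proof}
All limits below are for $a\to\infty$, and all estimates depend only on $n$.

\emph{Step 1: iteration.} Set
\[
N=n\lfloor\sqrt a\rfloor,\qquad\eps=\frac N{\pi a},\qquad\zeta=e^{i\pi\eps}.
\]
For large $a$ we have $\eps\le\eps_0$. Starting from $\sigma_0$, Proposition~\ref{prop:step} gives stability conditions $\sigma_1,\dots,\sigma_N$ of width at most $1-\eps$, with central charges $Z_k=Z_0\circ(\zeta-e^{-\partial})^k$. By induction, it also gives
\begin{equation}\label{eq:dominate}
\sin(\pi\eps)^{N-k}|Z_k|\le|Z_N|\quad\text{on $\sigma_N$-semistable objects, for }0\le k\le N.
\end{equation}

\emph{Step 2: a uniform support property.} The polynomial $1$ is the class of $\cO_y\in\cA$, so $Z_k(1)=(\zeta-1)^kZ_0(1)\ne0$. For $0\le j\le n$ and $k=jN/n$, define
\[
Y_j=-\frac{Z_k\circ M_a^{-1}}{Z_k(1)}=-\frac{Z_0\circ M_a^{-1}}{Z_0(1)}\circ\left(1+\frac{1-e^{-\partial/a}}{\zeta-1}\right)^{jN/n}.
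\]
We have $M_a^{-1}P\to P(0)$ and $N(1-e^{-\partial/a})/(\zeta-1)\to-i\partial$. Since $N\to\infty$, the power on the right tends to $e^{-i(j/n)\partial}$. Hence
\begin{equation}\label{eq:limit}
Y_j\longrightarrow\bigl(P\mapsto-P(-ij/n)\bigr).
\end{equation}
Let $E$ be $\sigma_N$-semistable and $P=M_av(E)$. As $\sin(\pi\eps)=|\zeta-1|\cos(\pi\eps/2)$, inequality \eqref{eq:dominate} gives $\cos(\pi\eps/2)^N|Y_j(P)|\le|Y_n(P)|$. Here $\cos(\pi\eps/2)^N\to1$, because $N\eps^2\to0$. By \eqref{eq:limit} we conclude that, for large $a$ and all such $E$,
\begin{equation}\label{eq:support}
\|P\|\le2|Y_n(P)|.
\end{equation}
We rotate and rescale $\sigma_N$ so that its central charge is $Y_n\circ M_a$.

\emph{Step 3: the support property bounds the width.} Let $(Z,\cP)$ be any stability condition of width at most $1$. Suppose that $Z=Y\circ M_a$ with $\|Y\|\le2$, and that $\|M_av(E)\|\le4|Z(E)|$ for all semistable $E$. For such $E$,
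\[
|Z(\Theta E)+Z(E)|=\bigl|Y\bigl((1-e^{-\partial/a})M_av(E)\bigr)\bigr|\le O(1/a)\,|Z(E)|.
\]
Also $\Im(Z(\Theta E)/Z(E))\ge0$ by Lemma~\ref{lem:width}(2). So there is $c_n$ such that, for large $a$, this ratio has phase in $[1-c_n/a,1]$. Lemma~\ref{lem:compare}, applied to $(Z,\cP)$ and $(Z\circ\Theta,\Theta^{-1}\cP)$ with $\alpha=0$, shows that the width is at most $c_n/a$. In particular this holds for $\sigma_N$.

\emph{Step 4: adjusting the central charge.} For large $a$ we have $\|Y-Y_n\|\le\frac14$ for all $Y\in\Delta$. By \eqref{eq:support}, $|Y(P)/Y_n(P)-1|\le\frac12$ for all $P$ as in Step 2. Apply Proposition~\ref{prop:deform} to $\sigma_N$, with $\alpha=-\frac12$, $c=\frac12$, and $[\beta,\gamma]=[-\frac16,\frac16]$. We obtain $\sigma^{a,Y}$ with central charge $Y\circ M_a$ and width at most $c_n/a+\frac13\le1$. Our norm is a maximum of absolute values of linear forms, so part (2) of that proposition turns \eqref{eq:support} into $\|M_av(E)\|\le4|Y(M_av(E))|$ for $\sigma^{a,Y}$-semistable $E$. By Step 3, the width is at most $c_n/a$.

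\emph{Step 5: skyscraper sheaves.} On a geometric fiber, $\cO_y$ is semistable of phase $0$ for $\sigma_\cA$. By Lemma~\ref{lem:width}(3), it is stable at every later stage of the construction. Each use of Proposition~\ref{prop:deform} changes its phase by the phase of $W(1)/Z(1)$ in $[\alpha,\alpha+1]$. So its final phase is independent of $y$ and of the fiber. It is an odd integer, as $Y(1)=-1$, and a rotation by an even integer makes it $1$.
\end{proof}

\section{Stability conditions on projective families}\label{sec:families}

In this section we prove Theorem~\ref{thm:main}. Existence follows by combining the last two sections. Continuity and independence of the embedding both follow from a uniqueness statement, which we prove first.

\subsection{Uniqueness}

Let $X\to S$ be flat and projective, and let $L$ be a line bundle that is very ample on the fibers. We call a stability condition $(Z,\cP)$ over $S$ \emph{$L$-normalized} if, on every geometric fiber, the skyscraper sheaves lie in $\cP(1)$ and
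\[
\cP(\phi)\otimes L\subset\cP[\phi,\phi+1]\quad\text{for all }\phi.
\]

\begin{proposition}\label{prop:unique}
Two $L$-normalized stability conditions $(Z,\cP)$ and $(Z,\cQ)$ with the same central charge are equal.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:basechange}, we may work over an algebraically closed field $k$. For a subspace $V\subset H^0(X,L)$, let $\cD_V$ be the class of objects $E\in\Db(X)$ for which $s\colon E\to E\otimes L$ is zero for all $s\in V$.

This class is closed under shifts, and under HN truncations for either slicing. Indeed, let $E'\to E\to E''$ be a triangle with $E\in\cD_V$, $E'\in\cP(\ge\phi)$, and $E''\in\cP(<\phi)$. For $s\in V$, the map $s\colon E'\to E'\otimes L$ factors through $E''\otimes L[-1]$, and $s\colon E''\to E''\otimes L$ factors through $E'[1]$. Both vanish, since $E''\otimes L[-1]\in\cP(<\phi)$.

We show by descending induction on $\dim V$ that $\phi^\pm_\cP=\phi^\pm_\cQ$ on $\cD_V$; the case $V=0$ is the proposition. If $V$ has codimension at most $1$, then objects of $\cD_V$ are supported on at most one point. Their cohomology sheaves lie in $\cP(1)\cap\cQ(1)$, and the claim follows.

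Suppose that $V$ has codimension at least $2$. Let $E\in\cD_V\cap\cP(\phi)$ and $F\in\cQ(<\phi-1)$. For $s\notin V$, the cone $E\otimes[\cO\xrightarrow{s}L]$ of $s\colon E\to E\otimes L$ lies in $\cP(\ge\phi)$. It also lies in $\cD_{V+ks}$, because $s$ is null-homotopic on its Koszul complex. By induction the cone lies in $\cQ(\ge\phi)$, so it has no maps to $F$ or $F[1]$. Therefore
\[
s^*\colon\Hom(E\otimes L,F)\to\Hom(E,F)
\]
is bijective. Choose $s,s'$ linearly independent modulo $V$. Then $(s'-\lambda s)^*$ is bijective for all $\lambda\in k$, so the endomorphism $(s^*)^{-1}s'^*$ of a finite-dimensional space has no eigenvalue. Hence $\Hom(E,F)=0$.

The same holds with $\cP$ and $\cQ$ exchanged. Since $\cD_V$ contains the HN factors of its objects, we get $|\phi^\pm_\cQ-\phi^\pm_\cP|\le1$ on $\cD_V$. The proof of Lemma~\ref{lem:test} only forms shifts and truncations, so it applies within $\cD_V$. The object $B$ there cannot exist, as $Z(B)$ would have phase in both $[\phi,\phi+1)$ and $[\phi-1,\phi)$. Thus $\phi^\pm_\cQ\ge\phi^\pm_\cP$ on $\cD_V$, and equality follows by symmetry.
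\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
We first work on $\PP^n_S$. By Lemma~\ref{lem:width}(2), each $\sigma^{a,Y}$ is $\cO(1)$-normalized. We claim that it depends continuously on $(a,Y)$. For $(a',Y')$ near $(a,Y)$, the support property and Proposition~\ref{prop:deform} give a stability condition with central charge $Y'\circ M_{a'}$ whose slicings are as close as we like to those of $\sigma^{a,Y}$, uniformly over $S$. It has width less than $1$, so skyscraper sheaves are stable. Their phase is an odd integer close to $1$, hence equal to $1$. By Proposition~\ref{prop:unique} this stability condition is $\sigma^{a',Y'}$, which proves the claim.

Let $f_b(h)=e^{-bh}\bigl((1-e^{-h})/h\bigr)^{n+1}$. By Hirzebruch--Riemann--Roch,
\[
-\int_{\PP^n}e^{-(b+ia)h}\ch(E)=-\bigl(f_b(\partial)v(E)\bigr)(-ia)=Y^{a,b}(M_av(E)),
\]
where $Y^{a,b}=Y_\infty\circ f_b(\partial/a)$. For $0\le b\le1$ and $a$ large in terms of $n$, we have $Y^{a,b}\in\Delta$, and we set $\sigma^{a,b}=\sigma^{a,Y^{a,b}}$. Tensoring by $\cO(1)$ replaces $b$ with $b+1$ in the central charge, and preserves the width and the phase of skyscraper sheaves. This defines $\sigma^{a,b}$ for all $b\in\RR$. The definitions agree at integer $b$ by Proposition~\ref{prop:unique}, so the family is continuous.

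Now let $\cI$ be the ideal sheaf of $X\subset\PP^n_S$. By flatness and Serre vanishing, there is $r\ge0$ such that all $V_j(\cI(r))$ are vector bundles in degree $0$. Then $\cI_t(r)\in\cA$ for all field-valued points $t$. Applying this to the universal family over the Hilbert scheme of $\PP^n_\ZZ$ shows that $r$ can be chosen in terms of $n$ and the Hilbert polynomials. By Lemma~\ref{lem:width}(1), condition \eqref{eq:star} holds as soon as $rc_n/a<1$.

For $a_0$ as in the statement and $a>a_0$, Proposition~\ref{prop:pullback} thus gives stability conditions $\iota^\sharp\sigma^{a,Y}$ and $\widetilde\sigma^{a,b}=\iota^\sharp\sigma^{a,b}$ over $S$. If $\iota^*\cO(1)$ has class $mH$, then
\begin{equation}\label{eq:lattice}
v(\iota_*F)(x)=v_H(F)(mx),
\end{equation}
so they are stability conditions with respect to $(\Lambda_H,v_H)$. They are $\iota^*\cO(1)$-normalized by the projection formula, and geometric by Lemma~\ref{lem:stable}(2). They vary continuously, because $\iota^\sharp$ does not increase the distance between slicings. Uniqueness is Proposition~\ref{prop:unique}.
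\end{proof}

\subsection{The distinguished connected component}

To compare two embeddings we need one more estimate. The use of a truncated resolution here follows \cite[proof of Theorem 6.5]{Li26}.

\begin{lemma}\label{lem:bundle}
Let $\iota\colon X\hookrightarrow\PP^n_S$ be an $H$-embedding and $G$ a vector bundle on $X$. For $a\gg0$, the slicing $\cQ$ of $\iota^\sharp\sigma^{a,Y_\infty}$ satisfies $G[1]\otimes\cQ(\phi)\subset\cQ(\ge\phi)$ for all $\phi$, on every geometric fiber.
\end{lemma}

\begin{proof}
Let $\cP$ be the slicing of $\sigma^{a,Y_\infty}$ on a geometric fiber. As in \cite[Lemma 10.1]{Bri08}, we compare it with the standard t-structure. The space $\Hom(E,\cO_y[q])$ is dual to $H^{-q}$ of the derived fiber of $E$ at $y$. It vanishes for $q<0$ if $E\in\cP(>0)$. By Serre duality, it vanishes for $q>n$ if $E\in\cP(\le1)$. So $\cP(>0)\subset\mathrm D^{\le0}$ and $\cP(\le1)\subset\mathrm D^{\ge-n}$, and the latter implies $\mathrm D^{\le-n-1}\subset\cP(>1)$. Hence
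\begin{equation}\label{eq:standard}
\cQ(>0)\subset\mathrm D^{\le0},\qquad\mathrm D^{\le-n-1}\subset\cQ(>1).
\end{equation}

Cover $S$ by finitely many affine open sets. Over each, choose an exact sequence of vector bundles
\[
0\to G'\to G_n\to\dots\to G_0\to G\to0
\]
in which the $G_j$ are sums of line bundles $\iota^*\cO(-d)$ with $0\le d\le d_0$, for some $d_0$. It stays exact on the fibers. Let $E\in\cQ(\phi)$; after a shift, $0<\phi\le1$. Then $G[1]\otimes E$ is an iterated extension of the objects $G_j[j+1]\otimes E$ and $G'[n+2]\otimes E$. The former lie in $\cQ(\ge\phi)$ once $d_0c_n/a\le1$. The latter lies in $\cQ(>1)$ by \eqref{eq:standard}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
For a fixed $\iota$, the families $\widetilde\sigma^{a,b}$ and $\iota^\sharp\sigma^{a,Y}$ are connected and meet, so they lie in one component. Let $\iota_k\colon X\hookrightarrow\PP^{n_k}_S$, $k=1,2$, be $H$-embeddings, with $L_k=\iota_k^*\cO(1)$ of class $m_kH$. It suffices to show that the stability conditions
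\[
\tau_k=\iota_k^\sharp\sigma^{a/m_k,Y_\infty}\qquad(k=1,2)
\]
are equal for $a\gg0$.

By \eqref{eq:lattice}, both have central charge $F\mapsto-v_H(F)(-ia)$, and $\tau_1$ is $L_1$-normalized. Let $\cQ$ be the slicing of $\tau_2$. Lemma~\ref{lem:bundle} for $G=L_1^{-1}$ gives $\cQ(\phi)\otimes L_1\subset\cQ(\le\phi+1)$. Next let $G$ be the kernel of the surjection $\cO_X^{n_1+1}\to L_1$. The lemma and the triangle $\cO_X^{n_1+1}\to L_1\to G[1]$ give $\cQ(\phi)\otimes L_1\subset\cQ(\ge\phi)$. So $\tau_2$ is also $L_1$-normalized, and $\tau_1=\tau_2$ by Proposition~\ref{prop:unique}.
\end{proof}

\begin{remark}
The stability conditions of \cite[Theorem 10.3]{LLL} have the central charges in Theorem~\ref{thm:main}(1), and are $\iota^*\cO(1)$-normalized for $a\gg0$ by \cite[Theorem 6.2]{LLL}. By Proposition~\ref{prop:unique} they then agree with ours. So $\Stab^\dagger_H(\Db(X)/S)$ is the same component as the one defined in \cite{LLL}.
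\end{remark}

\end{document}
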